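\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{fact}{Fact}
\newtheorem{remark}{Remark}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{The Approximability of Joint Qubit Leasing and Quantum Circuit Distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the joint qubit leasing and quantum circuit distribution (JQLQCD) problem of Dey and Kasbekar, an agent runs a circuit on networked quantum computers (QCs) and pays for leased qubits, gates, teleportations, and makespan. They state that the problem is NP-complete, give a heuristic, and ask for algorithms with provable guarantees. We study the case in which teleportation costs form a metric and leases are limited by price rather than by supply. Let $N$ be the size of the instance and $\Lambda=\exp(\sqrt{\ln N\ln\ln N})$. We give a randomized polynomial-time $\Lambda^{1+o(1)}$-approximation algorithm for every sequential circuit, and for every circuit with a prescribed gate schedule. We then show that this ratio is optimal up to the constant in the exponent: for some $c>0$, the ratio $\Lambda^{c}$ is unattainable unless NP has randomized quasi-polynomial-time algorithms. Also, every polylogarithmic ratio is NP-hard to attain. Both lower bounds hold for a chain of gates on a single qubit, a case previously reported to be solvable in polynomial time. Finally, if either of our two assumptions is dropped, no finite ratio is possible for prescribed schedules unless $\mathsf{P}=\mathsf{NP}$.
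\end{abstract}

\section{Introduction}

A circuit that is unsuited to any single quantum computer (QC) can be spread over several networked QCs \cite{survey}, with qubits teleported between them as the computation proceeds. When the QCs belong to commercial providers, communication is only part of the bill. The user must also lease, at every QC, enough qubits for the peak load placed on it.

Dey and Kasbekar \cite{DK} formalized this trade-off as the \emph{joint qubit leasing and quantum circuit distribution (JQLQCD) problem}. Their main theorem is that the problem is NP-complete. They also propose a greedy heuristic, evaluate it numerically, and leave approximation algorithms with provable guarantees as an open problem. NP-completeness does not indicate how close to the optimum an efficient algorithm can get, and this is the question that we address.

We call an instance \emph{elastic} if its teleportation costs form a metric and every QC offers as many qubits as the circuit has. Prices and gate availability may be arbitrary. For an instance with qubit set $Q$, gate set $G$, and QC set $P$, let
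\[
N=\max\{|Q||G|,\,|P|,\,16\},\qquad \Lambda=e^{\sqrt{\ln N\ln\ln N}}.
\]
Note that $\Lambda$ grows faster than every power of $\ln N$ and more slowly than every positive power of $N$. Our contributions are the following.
\begin{itemize}
\item We strengthen NP-hardness to inapproximability (Theorem~\ref{thm:hard}). On elastic instances with one qubit, every ratio $(\ln N)^{O(1)}$ is NP-hard to attain. For some $c>0$, the ratio $\Lambda^c$ is unattainable unless NP has randomized quasi-polynomial-time algorithms.
\item We give a randomized $\Lambda^{1+o(1)}$-approximation algorithm for elastic instances with any circuit and a prescribed gate schedule (Theorem~\ref{thm:alg}). To our knowledge, this is the first approximation guarantee for the JQLQCD problem.
\item When the agent also chooses the schedule, the same ratio holds for all sequential circuits, and for all circuits if storage and makespan are not charged. Otherwise, we lose a further factor $|Q|$ (Corollary~\ref{cor:free}).
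\item We show that neither requirement in the definition of elastic instances can be removed from Theorem~\ref{thm:alg} (Proposition~\ref{prop:none}).
\end{itemize}
Thus, under the stated complexity assumption, the best polynomial-time ratio for elastic instances with a sequential circuit or a prescribed schedule is
\[
\exp\big(\Theta(\sqrt{\log N\log\log N})\big).
\]

Section~\ref{sec:related} discusses earlier work and Section~\ref{sec:model} defines the problem. The lower bounds are proved in Section~\ref{sec:hard}. Section~\ref{sec:special} identifies cases in which the schedule can be fixed in advance, and Section~\ref{sec:alg} develops the algorithm. Section~\ref{sec:conc} lists open problems.

\section{Related Work}
\label{sec:related}

\subsection{Distributed Quantum Computing}
Circuit distribution has been approached through hypergraph partitioning \cite{AMH}, heuristics for heterogeneous networks \cite{SGR}, and multilevel partitioning \cite{BCL}. Online arrivals of circuits were studied in \cite{YG}. In \cite{MLY}, a qubit allocation problem on $n$ capacity-limited processors was shown to have no $n^a$-approximation for any $a<1$ unless $\mathsf{P}=\mathsf{NP}$. For the related classical problem of migrating processes between identical servers, an $O(\log n)$-approximation with resource augmentation was given in \cite{RSZ}.

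However, these models have no leasing cost. Our lower bounds arise from leasing and hold when no capacity is binding.

\subsection{Metric Labeling and Facility Location}
Without leasing costs, an elastic instance with a prescribed schedule is an instance of metric labeling, which has an $O(\log|P|)$-approximation \cite{KT,FRT}. Charges for the labels used were considered in \cite{DGVB}, with bounds that depend on the cost parameters. The closest result to ours is that of Eisenstat, Mathieu, and Schabanel \cite{EMS} on dynamic facility location. They prove a logarithmic approximation ratio and a matching lower bound for a single client. Their reduction also gives logarithmic hardness for the JQLQCD problem.

However, in \cite{EMS} all switches between facilities cost the same, clients never have to meet, and opening costs do not depend on load. We show that metric switching costs alone push the best ratio beyond every power of the logarithm.

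\subsection{Techniques}
Our algorithm uses the relaxation of \cite{CKNZ} with load constraints added, the random partitions of \cite{CKR,FRT}, and top-down rounding as in \cite{KT}, implemented with exponential clocks \cite{BNS,EMS,ANS}. The new ingredients are a bound on peak loads across several levels of rounding (Lemma~\ref{lem:load}) and the use of few, widely separated levels.

For the lower bound, recursion over a tree metric is in the spirit of \cite{HK}, and the idea of testing many scales, of which a cheating solution can exploit only a few, appears in \cite{DFHS}. Our test (Lemma~\ref{lem:base}) and our recursion (Lemma~\ref{lem:comp}), in which the gaps multiply, differ from those constructions.

\section{System Model and Problem Formulation}
\label{sec:model}

\subsection{System Model}
We use the notation of \cite{DK}. Each gate $g\in G$ has a nonempty operand set $O_g\subseteq Q$ and an integer duration $\tau_g\ge1$. The gates are partially ordered by $\prec$, gates with a common operand are comparable, and every qubit is an operand of some gate. The circuit is \emph{sequential} if $\prec$ is a total order.

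QC $p\in P$ has storage and execution capacities $s_p$ and $e_p$, with per-qubit prices $c_p^s$ and $c_p^e$. Gate $g$ may run at $p$ only if $A_{p,g}=1$, and then costs $c_p^g$. Every gate is available at some QC. Teleporting a qubit from $p$ to $p'$ costs $E(p,p')$, where $E(p,p)=0$. The makespan has weight $\beta$. All costs are non-negative rationals.

A \emph{schedule} $\mathbf t$ gives integer start times $t_g\ge0$ such that $t_{g'}\ge t_g+\tau_g$ whenever $g\prec g'$. Gate $g$ is \emph{active} in the slots $t_g\le t<t_g+\tau_g$, and the makespan is $T_{\max}=\max_g(t_g+\tau_g)$. A \emph{placement} assigns each gate to an available QC $p(g)$ and gives each qubit a location $\ell(q,t)\in P$ for $0\le t<T_{\max}$. It must satisfy $\ell(q,t)=p(g)$ whenever $q\in O_g$ and $g$ is active in slot $t$.

\subsection{Problem Formulation}
Let $r_p^s$ be the largest number of qubits at $p$ in any slot, and $r_p^e$ the largest number of operands of active gates at $p$ in any slot. The JQLQCD problem is to choose a schedule and a placement with $r_p^s\le s_p$ and $r_p^e\le e_p$ for all $p$ that minimize
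\begin{align}
&\sum_{p}(c_p^sr_p^s+c_p^er_p^e)+\sum_g c^g_{p(g)}\notag\\
&\qquad+\sum_{q}\sum_{t\ge1}E\big(\ell(q,t-1),\ell(q,t)\big)+\beta T_{\max}.\label{eq:obj}
\end{align}
We write $\OPT$ for the minimum and $\OPT(\mathbf t)$ for the minimum under a prescribed schedule $\mathbf t$. An instance is \emph{elastic} if the following two conditions hold.

\textbf{Condition M (Metric Costs):} $E$ is symmetric and satisfies the triangle inequality. This holds, e.g., if $E$ is the cost of a cheapest route in an undirected network.

\textbf{Condition U (Unconstrained Supply):} $s_p,e_p\ge|Q|$ for all $p$.

\begin{remark}
We follow the verbal description of the problem in \cite{DK}. The integer program printed there omits the constraints that tie execution qubits to active gates, keep operands in place after a gate's first slot, and make a teleportation start at the qubit's current location. Our lower bounds use unit durations and $c^e_p=0$, so the first two points do not affect them.
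\end{remark}

\subsection{Labeling Formulation for a Prescribed Schedule}
Fix a schedule and call its distinct start times \emph{epochs}. We group the pairs $(q,t)$, where $q\in Q$ and $t$ is an epoch, into a set $V$ of vertices. For each gate $g$, the pairs such that $q\in O_g$ and $g$ is active at $t$ form one vertex, also denoted by $g$. Every remaining pair is a vertex by itself. For each qubit $q$ and consecutive epochs $t,t'$, an edge joins the vertices containing $(q,t)$ and $(q,t')$, if they differ. Let $F$ be the multiset of edges. Then $|V|,|F|\le N$.

Let $b^s_{t,v}$ be the number of pairs in $v$ with epoch $t$. Let $b^e_{t,v}=b^s_{t,v}$ if $v$ is a gate and $b^e_{t,v}=0$ otherwise. A \emph{labeling} is a map $f:V\to P$ with $A_{f(g),g}=1$ for all $g$. Its cost is
\begin{align}
C(f)={}&\sum_{p}\sum_{\nu\in\{s,e\}}c_p^\nu\max_t\sum_{v:f(v)=p}b^\nu_{t,v}\notag\\
&+\sum_g c^g_{f(g)}+\sum_{uv\in F}E(f(u),f(v)).\label{eq:label}
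\end{align}

\begin{lemma}\label{lem:label}
Under Condition U, every labeling $f$ yields a placement of cost $C(f)+\beta T_{\max}$. For an elastic instance, $\OPT(\mathbf t)=\min_fC(f)+\beta T_{\max}$.
\end{lemma}
\begin{IEEEproof}
Given $f$, hold the locations of each epoch until the next epoch or the end of the schedule, and use those of the first epoch in any earlier slots. A gate that is active in a slot was active at the most recent epoch. Hence, the placement is feasible, its peak loads occur at epochs, and its cost is as claimed. Conversely, restricting a placement to the epochs gives a labeling. This does not increase any peak load or, by the triangle inequality, the teleportation cost.
\end{IEEEproof}

\section{Computational Complexity}
\label{sec:hard}

\subsection{Hardness of Approximation}

\begin{theorem}\label{thm:hard}
Consider elastic instances with one qubit, unit durations, $\beta=c_p^e=c_p^g=0$, equal storage prices, ultrametric $E$, and integer costs at most $N^3$. The following hold whether or not the schedule is prescribed.
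\begin{enumerate}
\item[(a)] For every constant $c>0$, it is NP-hard to approximate the JQLQCD problem within $(\ln N)^c$.
\item[(b)] There is a constant $c>0$ such that no randomized polynomial-time algorithm approximates it within $\Lambda^c$, unless $\mathsf{NP}\subseteq\mathsf{BPTIME}(2^{O(\log^4n)})$.
\end{enumerate}
\end{theorem}

We use two published results.

\begin{fact}[Set cover \cite{RS,DS}]\label{fact:sc}
There is a constant $c_0>0$ for which the following is NP-hard. Given an integer $\kappa$ and a set cover instance with $n$ elements and sets in total, distinguish the case in which $\kappa$ sets suffice from the case in which at least $c_0\kappa\ln n$ sets are needed.
\end{fact}

\begin{fact}[Label cover \cite{ALMSS,Raz,Feige}]\label{fact:lc}
Given a 3SAT formula of size $n$ and an integer $k\ge1$, one can construct in time $n^{O(k)}$ a biregular bipartite graph with sides $W,W'$, alphabets $\Sigma,\Sigma'$ of size $2^{O(k)}$, and a map $\pi_e:\Sigma\to\Sigma'$ for each edge $e$, with the following property. Say that assignments $\phi:W\to\Sigma$ and $\phi':W'\to\Sigma'$ satisfy $e=ww'$ if $\pi_e(\phi(w))=\phi'(w')$. If the formula is satisfiable, some assignments satisfy all edges. Otherwise, no assignments satisfy more than a fraction $2^{-k}$ of the edges.
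\end{fact}

The reduction passes through an intermediate problem. A \emph{demand system} consists of a set $S$ of \emph{sites}, partitioned into \emph{regions}, and a list of $m$ \emph{demands}. A demand $\xi$ is a pair $(S_{\xi,1},S_{\xi,2})$ of nonempty subsets of $S$. A set $U\subseteq S$ \emph{meets} $\xi$ if some region intersects both $U\cap S_{\xi,1}$ and $U\cap S_{\xi,2}$. For an integer $1\le\kappa\le|S|$ and rationals $\gamma\ge1$ and $0<\eta\le1$, the system is
\begin{itemize}
\item a \emph{yes-system} if some $U$ with $|U|\le\kappa$ meets all demands;
\item a \emph{no-system} if every $U$ that meets more than $(1-\eta)m$ demands has $|U|\ge\gamma\kappa$.
\end{itemize}

Set cover gives a growing gap $\gamma$ only when $\eta$ tends to zero. To match our algorithm, we need a large gap even if half of the demands may be ignored.

\begin{lemma}\label{lem:base}
Given a 3SAT formula of sufficiently large size $n$, let $J=\lceil\log_2n\rceil$, $\gamma=J/32$, and $\eta=1/2$. In time $2^{O(J^2)}$, one can construct an integer $\kappa$ and a demand system that is a yes-system if the formula is satisfiable and a no-system otherwise.
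\end{lemma}
\begin{IEEEproof}
\textbf{Construction.} Apply Fact~\ref{fact:lc} with $k=3J+3$, and identify $\Sigma'$ with a subset of $\F_2^d$, where $d=O(J)$. Let
\[
S=\F_2^J\times W\times\Sigma,\qquad \kappa=2^J|W|.
\]
The region of a site $(a,w,\sigma)$ is determined by $a$. There is one demand for each tuple $\xi=(e_1,e_2,j,M,b)$. Here, $(e_1,e_2)$ is an ordered pair of edges, possibly equal, with the same endpoint in $W'$, while $j\in\{1,\dots,J\}$, $M\in\F_2^{J\times d}$, and $b\in\F_2^J$. Let $w_i$ be the endpoint of $e_i$ in $W$. Let $M_j$ be $M$ with its last $J-j$ rows set to zero, and let $H(z)=M_jz+b$. Define
\[
S_{\xi,i}=\{(H(\pi_{e_i}(\sigma)),w_i,\sigma):\sigma\in\Sigma\},\quad i=1,2.
\]
Both $|S|$ and $m$ are $2^{O(J^2)}$. In a uniformly random demand, $(e_1,e_2)$, $j$, $M$, and $b$ are independent, and by biregularity each $e_i$ and each $w_i$ is uniform.

\textbf{Satisfiable formulas.} Let $\phi,\phi'$ satisfy all edges, and let $U=\{(a,w,\phi(w)):a\in\F_2^J,w\in W\}$. Then $|U|=\kappa$, and $U$ meets each demand in the region $H(\phi'(w'))$, where $w'\in W'$ is the common endpoint of $e_1$ and $e_2$.

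\textbf{Unsatisfiable formulas.} Fix $U\subseteq S$ and let $U_{a,w}=\{\sigma:(a,w,\sigma)\in U\}$. For a triple $(a,e_1,e_2)$, let $I_i=\pi_{e_i}(U_{a,w_i})$ and
\begin{gather*}
\lambda=\max\{|U_{a,w_1}|,|U_{a,w_2}|\},\\
\psi_j=2^J\Pr_{M,b}[a\in H(I_1)\cap H(I_2)].
\end{gather*}
By a union bound over the regions, the fraction of demands met by $U$ is at most
\begin{equation}\label{eq:met}
\frac1J\,\Ex_{a,e_1,e_2}\Big[\sum_{j=1}^J\psi_j\Big],
\end{equation}
where $a$ is uniform. The image of $M_j$ has at most $2^j$ points and $b$ is uniform. Hence, $\psi_j\le2^j$ and $\sum_j\psi_j\le2^{J+1}$ for every triple.

Call a triple \emph{colliding} if $\lambda\le2^J$ and $I_1\cap I_2\ne\emptyset$. We claim that every other triple has $\sum_j\psi_j\le4\lambda$. This is immediate if $\lambda>2^J$, so suppose that $I_1\cap I_2=\emptyset$. For $z\ne z'$, we have $\Pr[H(z)=H(z')=a]=2^{-J-j}$. A union bound over $I_1\times I_2$ gives $\psi_j\le\lambda^22^{-j}$, and so
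\[
\sum_j\psi_j\le\sum_{j:2^j\le\lambda}2^j+\sum_{j:2^j>\lambda}\lambda^22^{-j}\le4\lambda.
\]

Next, fix $a$ and let $\varepsilon_a$ be the probability over $(e_1,e_2)$ that the triple is colliding. Choose each $\phi(w)$ uniformly from $U_{a,w}$. Independently, for each $w'\in W'$, choose a uniform incident edge $e_2=w_2w'$ and a uniform $\sigma\in U_{a,w_2}$, and set $\phi'(w')=\pi_{e_2}(\sigma)$. Use arbitrary values when a set is empty. A uniform edge $e_1$, together with the edge $e_2$ chosen at its endpoint in $W'$, forms a uniform pair. If the triple is colliding, $e_1$ is satisfied with probability at least $2^{-2J}$. Hence, $2^{-2J}\varepsilon_a\le2^{-k}$, i.e., $\varepsilon_a\le2^{-J-3}$.

Finally, $\Ex[\lambda]\le\Ex[|U_{a,w_1}|+|U_{a,w_2}|]=2|U|/\kappa$. So \eqref{eq:met} is at most
\[
\frac1J\Big(\frac{8|U|}{\kappa}+2^{J+1}2^{-J-3}\Big)\le\frac{8|U|}{J\kappa}+\frac14.
\]
If $U$ meets more than half of the demands, then $|U|>J\kappa/32$.
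\end{IEEEproof}

The next lemma raises the gap to the power $h$ using a single qubit.

\begin{lemma}\label{lem:comp}
Given a demand system, parameters $\kappa,\gamma,\eta$, and an integer $h\ge1$, let $R=\lfloor(5\gamma/\eta)^h\rfloor+1$. One can construct, in time polynomial in its size, an instance of the kind described in Theorem~\ref{thm:hard} with
\[
|P|=|S|^h,\qquad |G|=(2mR^2)^h,
\]
and a number $C_0>0$ such that, for every schedule $\mathbf t$, we have $\OPT(\mathbf t)\le2C_0$ for a yes-system and $\OPT(\mathbf t)\ge\gamma^hC_0$ for a no-system.
\end{lemma}
\begin{IEEEproof}
\textbf{Network.} Let $\mu_i=(5mR^2)^i$. Let $X_0$ be a single point, with distance $D_0=0$, and let $X_i=S\times X_{i-1}$. The distance $D_i$ between $(s,x)$ and $(s',x')$ is
\[
\begin{cases}
R^2\mu_{i-1},&\text{if $s,s'$ lie in different regions},\\
R\mu_{i-1},&\text{if $s\ne s'$ lie in the same region},\\
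D_{i-1}(x,x'),&\text{if } s=s'.
\end{cases}
\]
By induction, $D_i$ is an ultrametric of diameter at most $\mu_i$.

\textbf{Circuit.} We define a sequence $\omega_i$ of nonempty subsets of $X_i$. The sequence $\omega_0$ has the single term $X_0$. For $S'\subseteq S$, let $S'\times\omega_{i-1}$ be obtained by replacing each term $Y$ of $\omega_{i-1}$ by $S'\times Y$. The sequence $\omega_i$ is the concatenation, over all demands $\xi$, of the \emph{segments}
\[
\Big[(S_{\xi,1}\times\omega_{i-1})^R\,(S_{\xi,2}\times\omega_{i-1})^R\Big]^R,
\]
where powers denote repetition. Thus, a segment consists of $R$ \emph{blocks}, a block of two \emph{halves}, and a half of $R$ \emph{copies}. The number of terms of $\omega_i$ is $(2mR^2)^i$. A \emph{walk for $\omega_i$} chooses one point from each term. Its length is the sum of the distances between consecutive points.

Let $P=X_h$, $E=\kappa^hD_h$, $c_p^s=\mu_h$, $s_p=e_p=1$, and $C_0=\kappa^h\mu_h$. The circuit is a chain with one gate for each term of $\omega_h$, available exactly at the QCs in that term. Since $\kappa^h\le|P|$ and $\mu_h\le|G|^2$, all costs are at most $N^3$. Under any schedule, a walk for $\omega_h$ gives a placement of cost
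\begin{equation}\label{eq:walk}
\kappa^h\cdot(\text{length})+\mu_h\cdot(\text{number of distinct points}).
\end{equation}
Conversely, the QCs at which a placement executes the gates form a walk. By the triangle inequality, \eqref{eq:walk} is at most the cost of that placement.

\textbf{Yes-systems.} Let $U$ meet all demands, with $|U|\le\kappa$. We show that $\omega_i$ has a walk inside $U^i\times X_0$ whose length, including a final step back to its start, is at most $\mu_i$. This is trivial for $i=0$.

For $i\ge1$ and each $\xi$, choose $s_1\in U\cap S_{\xi,1}$ and $s_2\in U\cap S_{\xi,2}$ in the same region. In every copy, use the walk for $\omega_{i-1}$, with first coordinate $s_1$ in first halves and $s_2$ in second halves. Each of the $2R$ halves of a segment has length at most $R\mu_{i-1}$, and so does each step between two of them. The step leaving the segment has length at most $R^2\mu_{i-1}$. The total is at most $5mR^2\mu_{i-1}=\mu_i$. For $i=h$, the cost \eqref{eq:walk} is at most $2C_0$.

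\textbf{No-systems.} We prove the following claim by induction on $i$:

\emph{If $K>0$ and $K(5/\eta)^i<R$, then every walk for $\omega_i$ of length at most $K\mu_i$ visits at least $(\gamma\kappa)^i$ distinct points.}

The case $i=0$ is trivial. For $i\ge1$, fix such a walk and let $K'=5K/\eta$. Then $K'(5/\eta)^{i-1}<R$, and in particular $K'<R$. Let $U$ be the set of sites $s$ such that the walk visits at least $(\gamma\kappa)^{i-1}$ points of $\{s\}\times X_{i-1}$.

Call a demand \emph{short} if the part of the walk within its segment has length at most $K'R^2\mu_{i-1}$. Since $K\mu_i=\eta m\cdot K'R^2\mu_{i-1}$, more than $(1-\eta)m$ demands are short. Let $\xi$ be short. Within some block of its segment, the walk has length at most $K'R\mu_{i-1}<R^2\mu_{i-1}$, so it stays in one region throughout that block.

Within some copy in the first half of this block, the walk has length at most $K'\mu_{i-1}<R\mu_{i-1}$. Hence, its first coordinate there is a fixed site $s_1\in S_{\xi,1}$. Its second coordinates form a walk for $\omega_{i-1}$ of length at most $K'\mu_{i-1}$, so $s_1\in U$ by the induction hypothesis. The second half likewise gives a site $s_2\in U\cap S_{\xi,2}$, which lies in the same region. Thus, $U$ meets every short demand. It follows that $|U|\ge\gamma\kappa$, which proves the claim.

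Now take $i=h$ and $K=\gamma^h$, as the choice of $R$ permits. Every walk has length above $\gamma^h\mu_h$ or visits at least $\gamma^h\kappa^h$ points. In both cases, \eqref{eq:walk} is at least $\gamma^hC_0$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:hard}]
By Lemma~\ref{lem:comp}, any approximation ratio below $\gamma^h/2$ distinguishes yes-systems from no-systems.

(a) Take an instance from Fact~\ref{fact:sc}, in which we may assume that every element lies in some set. Let the sites be its sets, all in one region. For each element $\xi$, let both $S_{\xi,1}$ and $S_{\xi,2}$ consist of the sets containing $\xi$. With $\gamma=\lfloor c_0\ln n\rfloor$ and $\eta=1/m$, the two cases give a yes-system and a no-system, respectively. Fix an integer $h>c$. Then $N\le n^{O(h^2)}$, so the reduction takes polynomial time, and $\gamma^h/2>(\ln N)^c$ for large $n$.

(b) Use Lemma~\ref{lem:base} and $h=\lceil J^2/\log_2J\rceil$. Each of $\log m$, $\log|S|$, and $\log R$ is $O(J^2)$. Hence, $\ln N=O(J^4/\log J)$ and $\ln\ln N=O(\log J)$, which gives $\ln\Lambda=O(J^2)$. On the other hand, for large $n$,
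\[
\log_2(\gamma^h/2)=h(\log_2J-5)-1\ge J^2/2.
\]
So $\gamma^h/2>\Lambda^c$ for a small absolute constant $c>0$. A randomized polynomial-time $\Lambda^c$-approximation would therefore decide 3SAT with bounded error in time $2^{O(\log^4n)}$.
\end{IEEEproof}

\begin{remark}
Theorem~\ref{thm:hard} bears on two statements in \cite{DK}. First, the reduction for Theorem~1 of \cite{DK} uses infinite capacities and charges only the makespan. Nothing then prevents a QC from running many gates at once, so the optimum of those instances is the critical path length. Our proof does not rely on that reduction, and it establishes the strong NP-hardness asserted there.

Second, Section~V-C of \cite{DK} reports a polynomial-time shortest path algorithm for single-qubit chains. By Theorem~\ref{thm:hard}, no exact polynomial-time algorithm exists for this case unless $\mathsf{P}=\mathsf{NP}$. A lease paid on the first visit to a QC depends on the whole earlier path, so it cannot be treated as an edge length.
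\end{remark}

\subsection{Instances That Are Not Elastic}
The following elementary reductions explain why we impose Conditions M and U. The first is the standard argument for balanced partitioning \cite{AR}.

\begin{proposition}\label{prop:none}
If only one of Conditions M and U is imposed, it is NP-hard to decide whether $\OPT(\mathbf t)=0$. Hence, no finite approximation ratio is possible unless $\mathsf{P}=\mathsf{NP}$.
\end{proposition}
\begin{IEEEproof}
In both reductions, durations are $1$ and only teleportation is charged.

\textbf{Without Condition U.} Take a 3-Partition instance, given in unary, with integers $a_1,\dots,a_{3k}\ge2$ that sum to $kb$ and lie strictly between $b/4$ and $b/2$. Use $k$ QCs with $s_p=e_p=b$, at mutual distance $1$. For each $i$, create $a_i$ qubits connected by a path of two-qubit gates. All gates are available everywhere and run one after another. A placement of cost zero never moves a qubit, so it keeps each group on one QC. Such a placement exists if and only if a 3-partition exists.

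\textbf{Without Condition M.} We reduce from 3-coloring a graph with $k$ edges. For each vertex $v$, create a qubit $q_v$ and QCs $(v,1),(v,2),(v,3)$. For each edge $uv$ and colors $i\ne j$, create a QC at distance $0$ from $(u,i)$ and from $(v,j)$. All other distances between distinct QCs are $1$, and all capacities are $|Q|$.

Use the slots $0,\dots,2k$, and associate the odd slots with the edges. In the slot of $uv$, a gate acts on $q_u,q_v$ and is available at the six QCs of that edge. In every slot, each qubit $q_w$ that is not in such a gate undergoes a single-qubit gate available at $(w,1),(w,2),(w,3)$. At zero cost, a qubit can never change its color, and the gate of $uv$ can be executed exactly when the colors of $q_u$ and $q_v$ differ.
\end{IEEEproof}

\section{Special Cases with an Easily Chosen Schedule}
\label{sec:special}
Our algorithm takes a schedule as input. In this section, we bound the loss from fixing one in advance. The \emph{earliest schedule} starts every gate as soon as its predecessors have finished, and it minimizes the makespan. A \emph{serial schedule} runs one gate at a time.

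\begin{proposition}\label{prop:sched}
The following hold for elastic instances.
\begin{enumerate}
\item[(a)] If the circuit is sequential, the earliest schedule has $\OPT(\mathbf t)=\OPT$.
\item[(b)] If $\beta=0$ and $c^s_p=0$ for all $p$, every serial schedule has $\OPT(\mathbf t)=\OPT$.
\item[(c)] In all cases, the earliest schedule has $\OPT(\mathbf t)\le|Q|\cdot\OPT$.
\end{enumerate}
\end{proposition}
\begin{IEEEproof}
For a sequential circuit, all schedules give the same labeling problem \eqref{eq:label}. So (a) follows from Lemma~\ref{lem:label}.

For (b) and (c), take the gate assignment of an optimal solution. Under $\mathbf t$, keep each qubit at the QC of its most recently started gate, or at that of its first gate if none has started. This is feasible by Condition U, and the gate costs are unchanged. The gates on a qubit occur in the same order in every schedule, so by Condition M the teleportation cost does not increase.

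In case (b), the execution lease at $p$ is the largest $|O_g|$ among the gates assigned to $p$, and the optimal solution leases at least as much. In case (c), the makespan does not increase. Also, we lease at most $|Q|$ qubits of each type, and only at QCs that execute a gate. The optimal solution leases at least one qubit of each type at each of these QCs.
\end{IEEEproof}

\section{Approximation Algorithm}
\label{sec:alg}

\begin{theorem}\label{thm:alg}
There is a randomized polynomial-time algorithm that, given an elastic instance and a schedule $\mathbf t$, returns a feasible placement whose cost is at most $\Lambda^{1+o(1)}\,\OPT(\mathbf t)$ with probability at least $1-2^{-N}$.
\end{theorem}

\subsection{Algorithm Design}

\subsubsection{Relaxation}
We relax \eqref{eq:label} to the following linear program (LP) in non-negative variables $x,y,r$:
\begin{align}
\min\ &\sum_p(c_p^sr_p^s+c_p^er_p^e)+\sum_{g,p}c_p^gx_{g,p}+\sum_{uv\in F}d_{uv}\label{eq:lp}\\
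\text{s.t. }&\textstyle\sum_px_{v,p}=1\quad\forall v,\qquad x_{g,p}\le A_{p,g}\quad\forall g,p,\notag\\
&\textstyle\sum_{p'}y_{uv,p,p'}=x_{u,p}\quad\forall uv\in F,\ p,\notag\\
&\textstyle\sum_{p}y_{uv,p,p'}=x_{v,p'}\quad\forall uv\in F,\ p',\notag\\
&\textstyle\sum_vb^\nu_{t,v}x_{v,p}\le r_p^\nu\quad\forall t,\ p,\ \nu\in\{s,e\},\notag
\end{align}
where $d_{uv}=\sum_{p,p'}E(p,p')\,y_{uv,p,p'}$. Every labeling gives a feasible solution of the same cost, so the optimal value $Z$ satisfies $Z\le\min_fC(f)$. From now on, $(x,y,r)$ denotes an optimal solution. For $K\subseteq P$, let $x_v(K)=\sum_{p\in K}x_{v,p}$.

\subsubsection{Clustering the Network}
We use the following known lemma and recall its short proof.

\begin{lemma}[\cite{CKR,FRT}]\label{lem:part}
For every $\delta>0$, one can sample in polynomial time a partition of $P$ into parts of diameter at most $\delta$ that separates any $p,p'$ with probability at most $4(1+\ln|P|)E(p,p')/\delta$.
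\end{lemma}
\begin{IEEEproof}
Draw a radius uniformly from $[\delta/4,\delta/2]$ and a random order of $P$. Assign each QC to the first QC in this order that lies within the radius of it. The QC that is $j$th closest to $\{p,p'\}$ can be the first to capture one of them, while missing the other, only if two independent events occur. The radius must lie in an interval of length at most $E(p,p')$, and this QC must precede the $j-1$ closer ones. The probability of both is at most $4E(p,p')/(\delta j)$. Summing over $j$ gives the bound.
\end{IEEEproof}

Let $B>0$ be a number with $B\ge Z$, to be fixed later. Define
\begin{gather*}
L=\ln(16N^2),\qquad h=2+\big\lceil\sqrt{\ln N/\ln\ln N}\,\big\rceil,\\
\rho=\big\lceil(256LN)^{1/(h-2)}\big\rceil,\qquad \delta_i=256LB\rho^{1-i}.
\end{gather*}
Then $3\le h\le L$, $\rho\ge2$, and $\delta_{h-1}\le B/N$.

Let $\Pi_0=\{P\}$. For $1\le i\le h-1$, let $\Pi_i$ be the common refinement of $\Pi_{i-1}$ and a partition sampled from Lemma~\ref{lem:part} with $\delta=\delta_i$. Let $\Pi_h$ be the partition into singletons. We call the parts of $\Pi_i$ the \emph{clusters of level $i$}. The \emph{children} of a cluster are the clusters of the next level that it contains. For $1\le i\le h-1$, the clusters of level $i$ have diameter at most $\delta_i$. Since $\sum_{j\le i}1/\delta_j\le2/\delta_i$, we also have
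\begin{equation}\label{eq:sep}
\Pr[\Pi_i\text{ separates }p,p']\le8L\,E(p,p')/\delta_i.
\end{equation}

\subsubsection{Rounding}
In Algorithm~\ref{alg:round}, every vertex descends from $P$ to a single QC. All vertices use the same random numbers, called \emph{clocks}. This keeps adjacent vertices together and concentrates the load on QCs whose clocks are small.

\begin{algorithm}[ht]
\caption{Hierarchical Rounding}
\label{alg:round}
\begin{algorithmic}[1]
\State \textbf{Input:} Elastic instance and schedule $\mathbf t$
\State \textbf{Output:} Labeling $f$
\State Solve the LP \eqref{eq:lp} and sample $\Pi_0,\dots,\Pi_h$
\State For each $i\ge1$ and $K\in\Pi_i$, draw an independent exponential variable $\zeta_{i,K}$ of rate $1$
\For{each $v\in V$}
\State $K_0(v)\gets P$
\For{$i=1$ to $h$}
\State Among the children $K$ of $K_{i-1}(v)$ with $x_v(K)>0$, let $K_i(v)$ minimize $\zeta_{i,K}/x_v(K)$
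\EndFor
\State $f(v)\gets$ the QC in $K_h(v)$
\EndFor
\State \Return $f$
\end{algorithmic}
\end{algorithm}

\subsection{Analysis of the Cost}
Fix the partitions, and condition on the clocks of levels $1,\dots,i-1$. For the children $K$ considered by $v$ at level $i$, the variables $\zeta_{i,K}\,x_v(K_{i-1}(v))/x_v(K)$ are independent exponentials whose rates sum to $1$. This has two consequences.

First, $v$ chooses $K$ with probability $x_v(K)/x_v(K_{i-1}(v))$. By induction,
\begin{equation}\label{eq:marg}
\Pr[K_i(v)=K]=x_v(K)\quad\text{for all }K\in\Pi_i.
\end{equation}
So $f$ respects gate availability, and its expected gate cost equals that of the LP.

Second, the minimum
\begin{equation}\label{eq:chi}
\chi_{v,i}=\zeta_{i,K_i(v)}\,\frac{x_v(K_{i-1}(v))}{x_v(K_i(v))}
\end{equation}
is exponential with rate $1$ regardless of the earlier clocks. Hence, for each fixed $v$, the variables $\chi_{v,1},\dots,\chi_{v,h}$ are independent.

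\subsubsection{Leasing Cost}
A lease is a maximum over time, so \eqref{eq:marg} does not suffice to bound it. We show that one random factor per QC controls its load in all epochs at once.

\begin{lemma}\label{lem:load}
Fix any nested partitions from $\Pi_0=\{P\}$ to the singletons $\Pi_h$, where $1\le h\le L$. There are non-negative random variables $M_p$, $p\in P$, with $\Ex[M_p]\le(4L/h)^{2h}$ such that, with probability at least $7/8$,
\begin{equation}\label{eq:dom}
\max_t\sum_{v:f(v)=p}b^\nu_{t,v}\le M_p\,r_p^\nu\quad\text{for all }p,\nu.
\end{equation}
\end{lemma}
\begin{IEEEproof}
Let $Y_p$ be the product of the clocks of the $h$ clusters, one at each level $1,\dots,h$, that contain $p$. Define
\[
M_p=\min\big\{e^L,\ (4L/h)^h/Y_p\big\}.
\]
Let $\varepsilon=h/L\in(0,1]$. A minimum is at most any weighted geometric mean, and $4L/h\ge1$, so
\[
M_p\le e^{\varepsilon L}(4L/h)^hY_p^{\varepsilon-1}.
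\]
A clock $\zeta$ has $\Ex[\zeta^{\varepsilon-1}]=\Gamma(\varepsilon)=\Gamma(1+\varepsilon)/\varepsilon\le1/\varepsilon$. By independence,
\[
\Ex[M_p]\le e^h(4L/h)^h(L/h)^h\le(4L/h)^{2h}.
\]

By \eqref{eq:marg}, the probability that $x_{v,f(v)}<e^{-L}$ for some $v$ is at most $|V||P|e^{-L}\le1/16$. Also, $\Ex[e^{\chi_{v,i}/2}]=2$, so Markov's inequality gives
\[
\Pr\Big[\sum_i\chi_{v,i}>4L\Big]\le2^he^{-2L}\le e^{-L}.
\]
The probability that this occurs for some $v$ is at most $1/16$.

Suppose that neither event occurs, and let $f(v)=p$. The product of \eqref{eq:chi} over all levels telescopes. By the inequality of arithmetic and geometric means,
\[
\frac{Y_p}{x_{v,p}}=\prod_{i=1}^h\chi_{v,i}\le(4L/h)^h.
\]
Together with $x_{v,p}\ge e^{-L}$, this gives $1\le M_px_{v,p}$. Multiply by $b^\nu_{t,v}$ and sum over the vertices with $f(v)=p$. The last constraint of the LP then yields \eqref{eq:dom}.
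\end{IEEEproof}

\subsubsection{Teleportation Cost}
We say that an edge $uv$ \emph{splits at level $i$} if $K_{i-1}(u)=K_{i-1}(v)$ and $K_i(u)\ne K_i(v)$. The next lemma follows the usual analysis of correlated rounding \cite{KT,BNS}.

\begin{lemma}\label{lem:split}
For fixed partitions, an edge $uv$ splits at level $i$ with probability at most $4\sum y_{uv,p,p'}$, where the sum is over the ordered pairs $(p,p')$ separated by $\Pi_i$.
\end{lemma}
\begin{IEEEproof}
Suppose that $u$ and $v$ have both reached $K\in\Pi_{i-1}$. Let $\mathbf u$ and $\mathbf v$ be the vectors of the values of $x_u$ and $x_v$ on the children of $K$. Let $a=\mathbf u/x_u(K)$ and $a'=\mathbf v/x_v(K)$, and write $\zeta_j$ for the clock of child $j$.

Up to ties, which have probability zero, both vertices choose a child $k$ with $a_k,a'_k>0$ exactly when $\zeta_j>\zeta_k\max\{a_j/a_k,a'_j/a'_k\}$ for all $j\ne k$. Integrating over $\zeta_k$, this event has probability
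\[
\frac1{\sum_j\max\{a_j/a_k,\,a'_j/a'_k\}}\ge\frac{\min\{a_k,a'_k\}}{\sum_j\max\{a_j,a'_j\}}.
\]
Let $\Delta=\|a-a'\|_1/2$. Summing over $k$, the two choices agree with probability at least $(1-\Delta)/(1+\Delta)\ge1-\|a-a'\|_1$.

By \eqref{eq:marg}, both vertices reach $K$ with probability at most $x_u(K)$. Moreover,
\[
x_u(K)\|a-a'\|_1\le\|\mathbf u-\mathbf v\|_1+|x_u(K)-x_v(K)|,
\]
which is at most $2\|\mathbf u-\mathbf v\|_1$. Summing over $K$, the edge splits at level $i$ with probability at most $2\sum_{K'\in\Pi_i}|x_u(K')-x_v(K')|$. Since $y_{uv}$ has marginals $x_u$ and $x_v$, the last sum is at most twice the mass of $y_{uv}$ on separated pairs.
\end{IEEEproof}

\subsubsection{Total Cost}
\begin{IEEEproof}[Proof of Theorem~\ref{thm:alg}]
By Lemma~\ref{lem:split} and \eqref{eq:sep}, for $1\le i\le h-1$,
\[
\Pr[uv\text{ splits at level }i]\le32L\,d_{uv}/\delta_i.
\]
We distinguish three ranges of levels.
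\begin{itemize}
\item The probability that some edge splits at level $1$ is at most $32LZ/\delta_1\le1/8$.
\item An edge that splits at a level $2\le i\le h-1$ costs at most $\delta_{i-1}=\rho\delta_i$. The expected total cost of these edges is at most $32(h-2)L\rho Z$.
\item An edge that splits at level $h$ costs at most $\delta_{h-1}\le B/N$. These edges cost at most $B$ in total.
\end{itemize}

Let $X$ be the sum of $\sum_pM_p(c_p^sr_p^s+c_p^er_p^e)$, the gate cost of $f$, and the cost of the edges that split at levels $2,\dots,h$. By Lemma~\ref{lem:load}, \eqref{eq:marg}, and $Z\le B$, we have $\Ex[X]\le\alpha B/4$, where
\begin{equation}\label{eq:alpha}
\alpha=4(4L/h)^{2h}+128\,hL\rho.
\end{equation}
By Markov's inequality, $X\le\alpha B$ with probability at least $3/4$. If \eqref{eq:dom} holds and no edge splits at level $1$, then $C(f)\le X$. Hence, $C(f)\le\alpha B$ with probability at least $1-\frac14-\frac18-\frac18=\frac12$.

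If $Z>0$, take $B=Z$. If $Z=0$, take $B$ so that $\alpha B$ is below every positive cost coefficient, in which case $C(f)\le\alpha B$ forces $C(f)=0$. In both cases, Lemma~\ref{lem:label} gives a placement of cost at most
\[
\alpha Z+\beta T_{\max}\le\alpha\,\OPT(\mathbf t)
\]
with probability at least $1/2$. We return the best of $O(N)$ independent trials.

It remains to estimate $\alpha$. Since $\ln(4L/h)=(\frac12+o(1))\ln\ln N$, both $2h\ln(4L/h)$ and $\ln\rho$ equal $(1+o(1))\sqrt{\ln N\ln\ln N}$. Also, $hL=\Lambda^{o(1)}$. So \eqref{eq:alpha} gives $\alpha=\Lambda^{1+o(1)}$.
\end{IEEEproof}

\subsection{Complexity Analysis}
The LP has $O(|Q||G||P|^2)$ variables and $O(|Q||G||P|)$ constraints besides non-negativity, regardless of the gate durations. It is solved once. Each trial then takes $O(h|P|(|P|+|Q||G|))$ arithmetic operations. Sampling the radii and clocks to polynomially many bits changes the success probability of a trial by an exponentially small amount, which the repetition absorbs.

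\subsection{Consequences}
Combining Theorem~\ref{thm:alg} with Proposition~\ref{prop:sched} gives guarantees relative to the optimum over all schedules.

\begin{corollary}\label{cor:free}
On elastic instances, the JQLQCD problem has a randomized polynomial-time approximation algorithm with ratio $|Q|\,\Lambda^{1+o(1)}$. The ratio is $\Lambda^{1+o(1)}$ if the circuit is sequential, or if $\beta=0$ and all storage prices are zero.
\end{corollary}

The instances in Theorem~\ref{thm:hard} have many distance scales. With a single scale, the guarantee is much stronger.

\begin{corollary}
Suppose that Condition U holds and that $E_0\le E(p,p')\le\Phi E_0$ for all $p\ne p'$ and some $E_0>0$. Then $\OPT(\mathbf t)$ can be approximated within $O(\Phi+\log^2N)$ in randomized polynomial time, even if $E$ is not a metric.
\end{corollary}
\begin{IEEEproof}
Replace all distances between distinct QCs by $E_0$. This gives an elastic instance whose optimum is no larger. Solve its LP and round with $h=1$, so that $\Pi_1$ consists of singletons. Lemma~\ref{lem:load} gives $\Ex[M_p]\le16L^2$. By Lemma~\ref{lem:split}, an edge $uv$ splits with probability at most $4d_{uv}/E_0$, and its true cost is then at most $\Phi E_0$. Markov's inequality and repetition complete the proof as before.
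\end{IEEEproof}

\section{Conclusions and Future Work}
\label{sec:conc}
For elastic instances with a sequential circuit or a prescribed schedule, we showed that the best polynomial-time approximation ratio for the JQLQCD problem lies between $\Lambda^{c}$ and $\Lambda^{1+o(1)}$, unless NP has randomized quasi-polynomial-time algorithms. The lower bound needs only one qubit. The upper bound also bounds the integrality gap of the relaxation \eqref{eq:lp}. These are asymptotic worst-case results, and we have not evaluated the algorithm numerically.

Three questions remain open. The first is the exact constant in the exponent. The second is whether the factor $|Q|$ in Corollary~\ref{cor:free} can be removed when the schedule of a general circuit is optimized together with the leases. The third concerns binding capacities: Proposition~\ref{prop:none} excludes any finite ratio when they are enforced exactly, but it does not exclude algorithms that exceed them by a bounded factor.

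\end{document}
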